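# Vacuum uniqueness and Higgs mass bounds in the supersymmetric economical 3-3-1 model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vacuum problem of the supersymmetric economical 3-3-1 model is solved over the whole Higgs field space, as a case of a result valid for any compact gauge group and any representation. If the potential consists of D-terms and arbitrary quadratic terms, every stationary point without tachyons is a global minimum. If, moreover, no physical scalar is massless, the vacuum is unique up to gauge transformations, and an exact sum rule makes the scalar masses interlace with those of the $Z$-like gauge bosons. For the 3-3-1 model this gives a necessary and sufficient condition for absolute stability of the Higgs potential, which survives the leading top–stop correction. At tree level the lightest CP-even scalar obeys $m_{h_1}m_X<m_{H^\pm}^2|\cos2\gamma|$, and a second charged scalar always lies below about $m_{H^\pm}/\sqrt2$.

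## 1. Introduction

Neutrino oscillations show that the standard model is incomplete, and the stability of the weak scale is a long-standing reason to make its extensions supersymmetric. Extensions based on $\mathrm{SU}(3)_C\otimes\mathrm{SU}(3)_L\otimes\mathrm U(1)_X$ (3-3-1) [1] are attractive because anomaly cancellation ties the number of families to the number of colours. The economical version [2] needs only two scalar triplets.

Its supersymmetric extension was built by Dong, Huong, Rodriguez and Long [3]. Expanding around real neutral vacuum expectation values (VEVs), they found the alignment $u/w=u'/w'$ and the relations $m_{H^\pm}=m_W$ and $m_{H_X}=m_X$. Ref. [4] then showed that this vacuum has a charged tachyon unless the VEVs are tuned. Binh, Hue, Huong and Long [5] added the soft $B$ terms and rederived the spectrum. They obtained $m_{H^\pm}^2=m_A^2+m_W^2$ and a light scalar near $m_Z|\cos2\gamma|$. In the related reduced minimal model, a doubly charged scalar can stay light [6].

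Such expansions do not by themselves exclude a deeper minimum elsewhere. The closest results on that question are the following.

1. With two doublets, a neutral minimum is safe against charge breaking. With three it need not be [7].
2. Supersymmetric multi-doublet models do not break CP spontaneously, if the VEVs are neutral and the parameters are not tuned [8].
3. False vacua are absent in supersymmetric models with several unmixed pairs of doublets [9].
4. For the squared norm of a moment map, that is, a pure D-term, local and global minima coincide by the Morse and convexity theory of Kirwan [10].

Upper bounds on the lightest Higgs mass are also known for general supersymmetric models [11]. They are expressed through quartic couplings, and they grow when gauge factors are added.

The purpose of this work is to settle the stability question for every gauge group, with arbitrary mass terms, including holomorphic ones. We also bound a whole sequence of scalar masses by gauge boson masses. To our knowledge, neither result has been given in this generality.

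Sections 2 and 3 fix the fields and the potential. Section 4 treats the vacuum, Section 5 the gauge bosons and the sum rule, and Section 6 the Higgs sector. Section 7 concludes.

## 2. Particle content

Under $\mathrm{SU}(3)_L\otimes\mathrm U(1)_X$ the Higgs fields of [3] transform as

$$\chi\sim(\mathbf 3,-\tfrac13),\quad \rho\sim(\mathbf 3,\tfrac23),\quad \chi'\sim(\mathbf 3^*,\tfrac13),\quad \rho'\sim(\mathbf 3^*,-\tfrac23). \tag{1}$$

We work with the triplets $\bar\chi=\chi'^*$ and $\bar\rho=\rho'^*$. The electrically neutral entries are the first and third of $\chi,\bar\chi$ and the second of $\rho,\bar\rho$.

We use the R-conserving superpotential of [3]. Apart from the two $\mu$ terms, all its terms are bilinear in quarks or leptons. Squarks and sleptons are set to zero throughout.

## 3. Lagrangian

### 3.1 General scalar potential

Let a compact group $G$ act unitarily on finitely many complex scalars $\phi$. Its Hermitian generators $t_a$ include the gauge couplings. We regard field space as a real Euclidean space with $\langle x,y\rangle=\mathrm{Re}\,x^\dagger y$, and consider

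$$V(\phi)=\langle\phi,Q\phi\rangle+\tfrac12|D(\phi)|^2,\qquad D_a(\phi)=\phi^\dagger t_a\phi . \tag{2}$$

Here $Q$ is any symmetric real-linear operator commuting with $G$. This covers $\mu$ terms, soft masses and $B$ terms with any flavour structure and phases. It also covers Fayet–Iliopoulos terms, up to a constant. It excludes cubic superpotential or soft terms among the fields $\phi$.

### 3.2 Higgs potential of the model

With $I=\chi,\rho$, the Higgs potential is

$$V=\sum_I\Big[m_I^2I^\dagger I+\bar m_I^2\bar I^\dagger\bar I-b_I(\bar I^\dagger I+{\rm h.c.})\Big]+\frac{g^2}{4}\Big[{\rm tr}\,\mathcal D^2-\tfrac13({\rm tr}\,\mathcal D)^2\Big]+\frac{g_X^2}{18}(\delta_\chi-2\delta_\rho)^2, \tag{3}$$

where

$$\mathcal D=\sum_I\big(II^\dagger-\bar I\bar I^\dagger\big),\qquad \delta_I=I^\dagger I-\bar I^\dagger\bar I,\qquad g_X^2=\frac{3g^2s_W^2}{3-4s_W^2}. \tag{4}$$

The masses include the $\mu$ contributions. We take $b_I\ge0$ by rephasing, and write $a_I=m_I^2+\bar m_I^2$. The potential has the form (2), and that of [3] is the case $b_I=0$.

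## 4. Vacuum structure

### 4.1 Absence of false vacua

Let $\phi$ be a stationary point of (2). Define

$$d=\sum_aD_a(\phi)\,t_a,\qquad L=Q+d . \tag{5}$$

Stationarity means $L\phi=0$, so $V(\phi)=-\frac12|D(\phi)|^2$. Completing the square gives, for every field value $x$,

$$V(x)-V(\phi)=\langle x,Lx\rangle+\tfrac12|D(x)-D(\phi)|^2 . \tag{6}$$

Expanding (6) around $x=\phi$ gives the scalar squared-mass matrix

$$\mathcal M^2=L+RR^T,\qquad R\,\xi\equiv\sqrt2\sum_a\xi_at_a\phi , \tag{7}$$

where $\xi$ is a real vector with one entry for each generator.

Now take any field value $\psi$, however far from $\phi$. Since $G$ is compact, some $U\in G$ maximizes $\mathrm{Im}\,\phi^\dagger U\psi$. Put $\hat\psi=U\psi$. At the maximum,

$$0=\frac{d}{ds}\,\mathrm{Im}\,\phi^\dagger e^{ist_a}\hat\psi\,\Big|_{s=0}=\langle t_a\phi,\hat\psi\rangle\quad\text{for all }a. \tag{8}$$

This device is adapted from Weinberg's construction of the unitarity gauge [12]. He extremizes the real overlap, which removes the components along $it_a\phi$. The imaginary overlap removes those along $t_a\phi$.

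Equation (8) says that $R^T\hat\psi=0$, so $\langle\hat\psi,L\hat\psi\rangle=\langle\hat\psi,\mathcal M^2\hat\psi\rangle$. Inserting $x=\hat\psi$ in (6) and using $V(\hat\psi)=V(\psi)$, we obtain the exact identity

$$\boxed{\,V(\psi)-V(\phi)=\langle\hat\psi,\mathcal M^2\hat\psi\rangle+\tfrac12|D(\hat\psi)-D(\phi)|^2\,} \tag{9}$$

Note that $\hat\psi$ is the full field value and need not be small. The first result follows at once.

**(A)** *For any potential of the form (2), a stationary point with $\mathcal M^2\ge0$ is a global minimum. A stationary point lying higher than some $\psi$ by $\Delta V>0$ has a tachyon with $m^2\le-\Delta V/|\psi|^2$.*

Boundedness from below was not assumed. It follows from the existence of one stationary point without tachyons.

### 4.2 Uniqueness

By gauge invariance, $\mathcal M^2$ vanishes on the Goldstone space $\mathcal G=\{iR\xi\}$. Call a stationary point *regular* if $\mathcal M^2\ge0$ and $\ker\mathcal M^2=\mathcal G$. This means that all physical scalars have positive squared mass.

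Let $\phi$ be regular and let $\psi$ be any local minimum. By (A) both are global minima, so both terms on the right of (9) vanish. Consider the path

$$\phi_s=\phi\cos s+\hat\psi\sin s,\qquad 0\le s\le\pi/2 .$$

Equation (8) removes the cross terms in $D(\phi_s)$, so $D(\phi_s)=D(\phi)$. Also $\langle\phi_s,L\phi_s\rangle=\sin^2\!s\,\langle\hat\psi,L\hat\psi\rangle=0$. By (6), the path consists of global minima.

A point close to the orbit $G\phi$ is gauge equivalent to $\phi+z$, with $z$ small and orthogonal to $\mathcal G$. To see this, move the nearest point of the orbit to $\phi$. Regularity gives $V(\phi+z)>V(\phi)$ for small $z\ne0$. The path therefore cannot leave the orbit, and $\psi\in G\phi$.

**(B)** *A regular vacuum is the only minimum of (2), local or global, up to gauge transformations. Hence it preserves every symmetry of $V$, including CP when $V$ has it, up to a gauge transformation.*

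### 4.3 Convex corrections

Let $V_f=V+f(J_1,\dots,J_k)$, where the $J_j$ are invariant quadratic forms. Assume that $f$ is convex, and twice differentiable near a stationary point $\phi$ of $V_f$. Subtracting the tangent plane of $f$ at $J(\phi)$ gives

$$V_f=\widetilde V+\Theta+{\rm const},\qquad \widetilde V=V+\sum_j\partial_jf\big|_\phi\,J_j . \tag{10}$$

By convexity $\Theta\ge0$, and $\Theta$ vanishes at $\phi$ together with its gradient. The potential $\widetilde V$ has the form (2) and is stationary at $\phi$. So by (B), *if $\phi$ is regular for $\widetilde V$, its orbit is the unique global minimum of $V_f$.*

### 4.4 Vacuum of the model

Consider a stationary point of (3) that conserves electric charge, with complex VEVs allowed. The SU(2) acting on entries 1 and 3 commutes with the charge, and we use it to make $\mathcal D$ diagonal. Then $L$ acts on each pair of entries $(I_i,\bar I_i)$ as

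$$L_{Ii}=\begin{pmatrix}m_I^2+\ell_{Ii}&-b_I\\-b_I&\bar m_I^2-\ell_{Ii}\end{pmatrix},\qquad \ell_{Ii}-\ell_{Ij}=\frac{g^2}{2}(\mathcal D_{ii}-\mathcal D_{jj}), \tag{11}$$

where $\ell_{Ii}$ is the D-term shift. The trace of $L_{Ii}$ is $a_I$. If the pair has a nonzero VEV along the unit vector $n$, then $L_{Ii}n=0$, so $L_{Ii}=a_I(1-nn^\dagger)$. Comparing entries gives

$$b_I=a_In_1n_2^*,\qquad 2\ell_{Ii}=\bar m_I^2-m_I^2-a_I\big(|n_1|^2-|n_2|^2\big). \tag{12}$$

Along $I=\bar I$, with the other pair zero, $V=(a_I-2b_I)I^\dagger I$. By (A), the absence of tachyons therefore requires $a_I\ge2b_I\ge0$.

Suppose that $\langle\chi\rangle$ and $\langle\bar\chi\rangle$ are linearly independent. Then the 1–3 block of $\mathcal D$ is indefinite, say $\mathcal D_{33}>0>\mathcal D_{11}$. Equation (11) gives $\ell_{\chi3}>\ell_{\chi1}$. But $|n_1|^2-|n_2|^2$ has the sign of $\mathcal D_{ii}$, so (12) then requires $a_\chi<0$. Hence *every misaligned stationary point has a tachyon*. This establishes the alignment of [3] for complex VEVs.

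The aligned VEVs can be rotated into the third entry, so $u$ and $u'$ can be gauged away. If $a_I>0$, Eq. (12) sets the relative phase in each pair to zero. If $a_I=0$, then $b_I=0$ and that phase can be removed by a symmetry of $V$. The overall phases are gauge. Thus

$$\sqrt2\,\langle\chi_3,\bar\chi_3\rangle=(w,w'),\qquad \sqrt2\,\langle\rho_2,\bar\rho_2\rangle=(v,v'),\qquad w,w',v,v'\ge0 . \tag{13}$$

Neither pair may vanish, since an SU(2) would then be unbroken. Define

$$v_\chi^2=w^2+w'^2,\qquad \kappa_\chi=\frac{w^2-w'^2}{v_\chi^2},\qquad \sigma_\chi=\frac{2ww'}{v_\chi^2}, \tag{14}$$

and likewise $v_\rho,\kappa_\rho,\sigma_\rho$ from $v,v'$. Then $\kappa_I^2+\sigma_I^2=1$. In the notation of [3], $|\kappa_\chi|=|\cos2\beta|$ and $|\kappa_\rho|=|\cos2\gamma|$.

On the entries in (13), the quartic potential is $\frac12\sum_{IJ}\Lambda_{IJ}\delta_I\delta_J$, with

$$\Lambda=\frac{g^2}{3-4s_W^2}\begin{pmatrix}c_W^2&-\frac12\\-\frac12&1\end{pmatrix},\qquad \Lambda^{-1}=\frac{4}{g^2}\begin{pmatrix}1&\frac12\\\frac12&c_W^2\end{pmatrix}. \tag{15}$$

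Writing $\ell_\chi=\ell_{\chi3}$ and $\ell_\rho=\ell_{\rho2}$, the constraint equations are

$$2b_I=a_I\sigma_I,\qquad 2\ell_I=\bar m_I^2-m_I^2-a_I\kappa_I=\sum_J\Lambda_{IJ}\kappa_Jv_J^2 . \tag{16}$$

## 5. Gauge bosons

### 5.1 Masses

The vector squared-mass matrix is $R^TR$. In the vacuum (13) it gives the masses found in [3],

$$m_W^2=\tfrac14g^2v_\rho^2,\qquad m_X^2=\tfrac14g^2v_\chi^2,\qquad m_Y^2=m_W^2+m_X^2 . \tag{17}$$

The remaining nonzero eigenvalues $m_Z^2<m_{Z'}^2$ are those of $\mathcal Z_{IJ}=v_I\Lambda_{IJ}v_J$. From (15),

$$(\mathcal Z^{-1})_{\chi\chi}=\frac1{m_X^2},\qquad(\mathcal Z^{-1})_{\rho\rho}=\frac{c_W^2}{m_W^2}. \tag{18}$$

### 5.2 Sum rule

Return to the general potential (2), with $\phi$ regular. Define the antisymmetric matrix $\Omega=R^TiR$. The vector $\Omega\xi$ is the variation of $D(\phi)$ under the gauge transformation generated by $\xi$. The condition $\mathcal M^2iR\xi=0$ reads

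$$L\,iR\,\xi=-R\,\Omega\,\xi . \tag{19}$$

Let $\mathfrak b$ be the orthogonal complement of $\ker R$ inside $\ker\Omega$. It consists of the broken generators that leave the D-terms invariant, and we call their gauge fields $Z$-like. For $\xi\in\mathfrak b$ we have $\langle iR\xi',R\xi\rangle=(\Omega\xi')\cdot\xi=0$ for all $\xi'$. So $R\xi$ is orthogonal to $\mathcal G$.

We claim that $R^T$ maps $\ker L$ onto $\mathfrak b$. Let $k\in\ker L$. By (19), $R^Tk$ is orthogonal to the image of $\Omega$, so it lies in $\ker\Omega$. It is also orthogonal to $\ker R$, so it lies in $\mathfrak b$.

If the map were not onto, some nonzero $\xi\in\mathfrak b$ would have $R\xi\perp\ker L$. Then $R\xi$ would lie in the image of $L$. The nonzero vector $iR\xi$ would lie in the image of $iL$ and, by (19), also in its kernel. This is impossible, because $iL$ is diagonalizable over $\mathbb C$ at a regular vacuum (Appendix A).

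Given $\xi\in\mathfrak b$, choose $k\in\ker L$ with $R^Tk=\xi$. Then $\mathcal M^2k=R\xi$. Let $\mathcal M^{-2}$ be the inverse of $\mathcal M^2$ on the physical space $\mathcal G^\perp$. Since $\mathcal M^{-2}R\xi$ differs from $k$ by an element of $\mathcal G$,

$$\langle R\xi',\mathcal M^{-2}R\xi\rangle=\xi'\cdot\xi\qquad(\xi,\xi'\in\mathfrak b). \tag{20}$$

Let $M_1^2\le\dots\le M_{n_v}^2$ be the eigenvalues of the $\mathfrak b$ block of $R^TR$, with orthonormal eigenvectors $\xi_j$. The vectors $e_j=R\xi_j/M_j$ are orthonormal. Let $m_1\le\dots\le m_{n_s}$ be the masses of the real physical scalars $h$. Equation (20) says that $\mathcal M^{-2}$, restricted to the span of the $e_j$, has eigenvalues $1/M_j^2$. Cauchy's interlacing theorem [13] then gives the next result.

**(C)** *At any regular vacuum of (2),*

$$\sum_h\frac{\langle e_j,h\rangle\langle h,e_k\rangle}{m_h^2}=\frac{\delta_{jk}}{M_j^2},\qquad m_j\le M_j\le m_{n_s-n_v+j}. \tag{21}$$

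The $M_j$ are physical masses whenever the $Z$-like fields do not mix with the other vectors. For two doublets, (21) gives the familiar $m_h\le m_Z\le m_H$. Models that raise the Higgs mass through extra D-terms [14] escape (21) by means of a cubic superpotential.

## 6. Higgs sector

### 6.1 Spectrum

The spectrum with $B$ terms was first studied in [5], and we claim no novelty for the mass matrices themselves. We rederive them in a basis where their positivity can be decided exactly.

Expand each pair $(\chi_i,\bar\chi_i)$ along $(w,w')/v_\chi$ and $(w',-w)/v_\chi$, with coefficients $x_1,x_2$. Expand the $\rho$ pairs likewise, with coefficients $y_1,y_2$. Then

$$L_{Ii}=\begin{pmatrix}0&0\\0&a_I\end{pmatrix}+(\ell_{Ii}-\ell_I)\,\eta_I,\qquad \eta_I=\begin{pmatrix}\kappa_I&\sigma_I\\\sigma_I&-\kappa_I\end{pmatrix}. \tag{22}$$

At first order, $\mathcal D_{13}$ involves only the $\chi_1$ pair and $\mathcal D_{12}$ only the $\rho_1$ pair. The element $\mathcal D_{23}$ involves the $\chi_2$ and $\rho_3$ pairs. The diagonal elements involve only the real parts of the pairs in (13). The mass matrix splits accordingly.

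*Pseudoscalars.* The imaginary parts of the pairs in (13) give two Goldstone bosons and two states of squared masses $a_\chi$ and $a_\rho$.

*First entries.* The $\chi_1$ pair has the mass term

$$a_\chi|x_2|^2-m_X^2\kappa_\chi\,x^\dagger\eta_\chi x+m_X^2|\kappa_\chi x_1+\sigma_\chi x_2|^2=(a_\chi+m_X^2)|x_2|^2 .$$

The $\rho_1$ pair is analogous. Each gives one complex Goldstone boson and one complex massive state, with

$$m_{H_X}^2=a_\chi+m_X^2,\qquad m_{H^\pm}^2=a_\rho+m_W^2 . \tag{23}$$

*CP-even scalars.* The squared masses of $h_1,\dots,h_4$, in increasing order, are the eigenvalues of the form

$$a_\chi x_2^2+a_\rho y_2^2+z^T\mathcal Zz,\qquad z=(\kappa_\chi x_1+\sigma_\chi x_2,\ \kappa_\rho y_1+\sigma_\rho y_2)^T . \tag{24}$$

For $a_I>0$, this form is positive definite exactly when $\kappa_\chi\kappa_\rho\neq0$.

*Remaining charged scalars.* After the Goldstone boson of $Y^\pm$ is removed (Appendix B), three states $\zeta_1^\pm,\zeta_2^\pm,\zeta_3^\pm$ remain. Their squared-mass matrix is the symmetric matrix

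$$M_\zeta^2=\begin{pmatrix}\kappa_\chi\kappa_\rho m_Y^2&\sigma_\chi\kappa_\rho m_Wm_Y&\kappa_\chi\sigma_\rho m_Xm_Y\\ &m_{H_X}^2-\kappa_\chi\kappa_\rho m_W^2&\sigma_\chi\sigma_\rho m_Xm_W\\ & &m_{H^\pm}^2-\kappa_\chi\kappa_\rho m_X^2\end{pmatrix}. \tag{25}$$

### 6.2 Absolute stability

For $\kappa_\chi\kappa_\rho\ne0$, the Schur complement of the first entry of (25) is diagonal:

$${\rm diag}\Big(m_{H_X}^2-\frac{\kappa_\rho}{\kappa_\chi}m_W^2,\ \ m_{H^\pm}^2-\frac{\kappa_\chi}{\kappa_\rho}m_X^2\Big). \tag{26}$$

So $M_\zeta^2$ is positive definite exactly when $\kappa_\chi\kappa_\rho>0$ and both entries of (26) are positive. Together with the other sectors, this shows that the vacuum is regular if and only if

$$a_\chi>0,\qquad a_\rho>0,\qquad \frac{m_W^2}{m_{H_X}^2}<\frac{\kappa_\chi}{\kappa_\rho}<\frac{m_{H^\pm}^2}{m_X^2}. \tag{27}$$

To express this in Lagrangian parameters, let $\epsilon$ be the common sign of the $\kappa_I$ and define

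$$r_I=\sqrt{\tfrac14a_I^2-b_I^2},\qquad \nu_I=r_I+\tfrac\epsilon2(m_I^2-\bar m_I^2),$$

$$p=-2\nu_\chi-\nu_\rho,\qquad q=-\nu_\chi-2c_W^2\nu_\rho . \tag{28}$$

Equations (16) are then equivalent to

$$|\kappa_I|=2r_I/a_I,\qquad m_X^2|\kappa_\chi|=p,\qquad m_W^2|\kappa_\rho|=q .$$

Substituting in (27) and applying (B), we obtain the solution of the vacuum problem.

**(D)** *The potential (3) has a regular vacuum breaking $\mathrm{SU}(3)_L\otimes\mathrm U(1)_X$ to electromagnetism if and only if, for one of the signs $\epsilon=\pm1$,*

$$a_I>2b_I,\qquad p>0,\qquad q>0,\qquad -2r_\chi<p-q<2r_\rho . \tag{29}$$

*This vacuum is then the global minimum over all 24 real Higgs fields. No other minimum exists up to gauge transformations, whether charge breaking or not.*

In [3] one has $b_I=0$ with $w,w',v,v'$ all nonzero, so (16) forces $a_I=0$. Equation (23) then returns the two mass relations of that paper. The interval in (27) closes, and

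$$\det M_\zeta^2=-m_Y^2\,(m_X^2\kappa_\chi-m_W^2\kappa_\rho)^2,$$

which reproduces the tachyon of [4].

### 6.3 Mass bounds

Assume (27). The diagonal generators leave $\mathcal D$ invariant, so $Z$ and $Z'$ belong to $\mathfrak b$. Their vectors $R\xi$ lie in the CP-even sector. Applying the argument of (C) within that sector gives

$$m_{h_1}\le m_Z\le m_{h_3},\qquad m_{h_2}\le m_{Z'}\le m_{h_4}. \tag{30}$$

Next set $x_2=y_2=0$ in (24), and choose $x_1,y_1$ so that $z$ is the $I$-th column of $\mathcal Z^{-1}$. The form then equals $(\mathcal Z^{-1})_{II}$, while the squared norm of the trial vector is at least $[(\mathcal Z^{-1})_{II}/\kappa_I]^2$. By (18),

$$m_{h_1}\le|\kappa_\rho|\,\frac{m_W}{c_W},\qquad m_{h_1}\le|\kappa_\chi|\,m_X . \tag{31}$$

The first bound is an exact counterpart of the light mass found in [5], with no expansion in $m_W/m_X$. The second, combined with (27), gives

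$$m_{h_1}\,m_X<m_{H^\pm}^2\,|\cos2\gamma| . \tag{32}$$

For the charged sector, apply (25) to the trial vector $\big((1+\sigma_\rho)/m_Y,\ 0,\ -\kappa_\rho/m_X\big)$. The terms containing $\kappa_\chi$ sum to

$$\kappa_\chi\kappa_\rho\big[(1+\sigma_\rho)^2-2\sigma_\rho(1+\sigma_\rho)-\kappa_\rho^2\big]=0,$$

and only $m_{H^\pm}^2\kappa_\rho^2/m_X^2$ is left. Dividing by the squared norm bounds the lightest state:

$$m_{\zeta_1}^2\le\frac{(1-\sigma_\rho)\,m_Y^2}{(1-\sigma_\rho)m_Y^2+(1+\sigma_\rho)m_X^2}\,m_{H^\pm}^2\le\frac{m_Y^2}{m_X^2+m_Y^2}\,m_{H^\pm}^2 . \tag{33}$$

Thus *$H^\pm$ is never the lightest charged scalar.* For $m_X\gg m_W$ there is always another one below about $m_{H^\pm}/\sqrt2$.

The first inequality in (33) is saturated as $m_W\to0$ with $m_X^2\kappa_\chi=a_\rho\kappa_\rho/2$. In that limit the 1–3 block of (25) decouples and has eigenvalues $a_\rho(1\pm\sigma_\rho)/2$.

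### 6.4 Top–stop correction

By (31), a lightest scalar at 125 GeV requires loop corrections. Keep only the top Yukawa coupling $y_t$ to $\rho$, with a common stop mass $M_S$ and no stop mixing. The one-loop potential is then [15]

$$f=\frac{3}{16\pi^2}\big[F(M_S^2+x)-F(x)\big],\qquad F(x)=x^2\Big(\ln\frac{x}{\mu^2}-\frac32\Big),\qquad x=y_t^2\rho^\dagger\rho , \tag{34}$$

where $\mu$ is the renormalization scale. Since

$$\frac{d^2f}{dx^2}=\frac{3}{8\pi^2}\ln\Big(1+\frac{M_S^2}{x}\Big)>0,$$

Section 4.3 applies, and $\widetilde V$ is (3) with a shifted $m_\rho^2$.

At the vacuum (13), the first-order variation of $\rho^\dagger\rho$ involves only $\mathrm{Re}\,\rho_2$. So the remainder $\Theta$ adds a non-negative term to (24) and leaves every other mass matrix equal to that of $\widetilde V$. Condition (27), with the shifted $a_\rho$, is therefore still necessary for this vacuum to be regular. By Section 4.3 it is also sufficient.

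**(E)** *With the correction (34), a stationary point of the form (13) is regular if and only if (27) holds, and it is then the unique global minimum. Equations (23), (25) and (33) are unchanged.*

The bounds (30)–(32) are tree-level statements. The trial vector with only $x_1\neq0$ does not feel $\Theta$, however, and gives $m_{h_1}^2\le\kappa_\chi^2\mathcal Z_{\chi\chi}$. With (27), this yields

$$m_{h_1}\,m_X<\frac{2c_W}{\sqrt{3-4s_W^2}}\;m_{H^\pm}^2|\cos2\gamma|\approx1.22\,m_{H^\pm}^2|\cos2\gamma| . \tag{35}$$

For example, if $h_1$ is the 125 GeV boson and $m_X=3$ TeV, then $m_{H^\pm}>550$ GeV in this approximation.

## 7. Conclusions

A potential made of D-terms and quadratic terms has no false vacua, whatever the compact gauge group and the representation. The identity (9) reduces absolute stability to the sign of the scalar mass matrix. A vacuum without massless physical scalars is unique, and its spectrum obeys the sum rule and interlacing inequalities (21).

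For the supersymmetric economical 3-3-1 model, the alignment of the VEVs follows from stability alone. Conditions (29) give the exact region of parameters with a regular electromagnetic vacuum, and that vacuum is the only one. The mass relations of [3] belong to the boundary of this region. Inside it, $m_{H^\pm}$ is bounded from below by (32), and a lighter charged scalar must exist by (33). The stability criterion and the charged-scalar bound survive the leading top–stop correction.

The results do not cover directions with squark or slepton VEVs, where cubic terms enter, nor loop corrections beyond convex ones such as (34). Colour-breaking minima must therefore still be examined separately.

## Appendix A. Diagonalizability of $iL$

Write the Jordan decomposition $iQ=S+N$, where $S$ is diagonalizable over $\mathbb C$ and $N$ is nilpotent. Both are polynomials in $iQ$, so they commute with $G$ and with $id$. The operator $id$ is antisymmetric, hence diagonalizable. Therefore $iL=(S+id)+N$ is the Jordan decomposition of $iL$, and we must show that $N=0$.

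Since $N$ is a polynomial in $iL$ without constant term, $N\phi=0$. It follows that $N$ annihilates $\mathcal G$.

Let $\omega(x,y)=\langle ix,y\rangle$. The $\omega$-adjoint of $iL$ is $-iL$, because $L$ is symmetric. By uniqueness of the Jordan decomposition, the $\omega$-adjoint of $N$ is $-N$. Hence ${\rm im}\,N$ is $\omega$-orthogonal to $\ker N$.

Let $E=\ker N\cap{\rm im}\,N$. This subspace is $G$-invariant, and it is nonzero if $N\ne0$. For $e\in E$, both $iR\xi$ and $iLe$ lie in $\ker N$. Pairing them with $e$ through $\omega$ gives

$$\langle e,R\xi\rangle=0\ \text{ for all }\xi,\qquad\langle e,Le\rangle=0 .$$

Thus $\langle e,\mathcal M^2e\rangle=0$, and regularity implies $E\subset\mathcal G$.

The orthogonal projector $P$ onto $E$ commutes with $G$. So

$$\langle P\phi,it_a\phi\rangle=\langle P\phi,it_aP\phi\rangle=0,$$

which means $P\phi\perp\mathcal G$. Since also $P\phi\in E\subset\mathcal G$, we have $P\phi=0$. Then $P(it_a\phi)=it_aP\phi=0$, so $P$ annihilates $\mathcal G$ and hence $E$. Therefore $E=0$ and $N=0$.

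## Appendix B. The mass matrix elements for the charged Higgs bosons

Let $x_{1,2}$ be the coefficients of $(\chi_2,\bar\chi_2)$ and $y_{1,2}$ those of $(\rho_3^*,\bar\rho_3^*)$. Put $\Delta=m_X^2\kappa_\chi-m_W^2\kappa_\rho$. Equations (11) and (22), together with the term $\frac12g^2|\mathcal D_{23}|^2$, give the mass term

$$a_\chi|x_2|^2+a_\rho|y_2|^2-\Delta\,x^\dagger\eta_\chi x+\Delta\,y^\dagger\eta_\rho y+\big|m_X(\kappa_\chi x_1+\sigma_\chi x_2)+m_W(\kappa_\rho y_1+\sigma_\rho y_2)\big|^2 .$$

The vector $(x_1,x_2,y_1,y_2)=(m_X,0,-m_W,0)$ is a zero mode. In the orthonormal basis formed by $(m_W,0,m_X,0)/m_Y$ and the $x_2$ and $y_2$ directions, the elements are

$$\begin{aligned}
m_Y^2(M_\zeta^2)_{11}&=\Delta(m_X^2\kappa_\rho-m_W^2\kappa_\chi)+m_X^2m_W^2(\kappa_\chi+\kappa_\rho)^2,\\
m_Y(M_\zeta^2)_{12}&=m_W\sigma_\chi\big[m_X^2(\kappa_\chi+\kappa_\rho)-\Delta\big],\\
m_Y(M_\zeta^2)_{13}&=m_X\sigma_\rho\big[m_W^2(\kappa_\chi+\kappa_\rho)+\Delta\big],\\
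(M_\zeta^2)_{22}&=a_\chi+\Delta\kappa_\chi+m_X^2\sigma_\chi^2,\\
(M_\zeta^2)_{33}&=a_\rho-\Delta\kappa_\rho+m_W^2\sigma_\rho^2,\\
(M_\zeta^2)_{23}&=m_Xm_W\sigma_\chi\sigma_\rho .
\end{aligned}$$

Substituting $\Delta$ and using $\kappa_I^2+\sigma_I^2=1$ gives (25).
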